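\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Vp}{\mathcal{V}_\phi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Heat kernel asymptotics by an energy estimate]{Heat kernel asymptotics
for fibred boundary metrics by an energy estimate}
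\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Talebi and Vertman that the heat kernel
of a fibred boundary metric is polyhomogeneous on the heat blowup space. The
error of the classical Hadamard parametrix is removed in one step, by solving a
degenerate heat equation on the compact double space. No normal operator, triple
space, composition formula or Volterra series is needed. The proof applies to
every $\phi$-operator of Laplace type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Let $\Mb$ be a compact $m$-dimensional manifold with interior $M$ and boundary
defining function $x$. Suppose that its boundary carries a fibration
$\phi:\partial M\to B$ with closed base $B$ and closed fibre $F$. A fibred
boundary metric, or $\phi$-metric, is a complete metric on $M$ for which the
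model near $\partial M$ is
\begin{equation}\label{model}
g_0=\frac{dx^2}{x^4}+\frac{\phi^*g_B}{x^2}+g_F .
\end{equation}
We study its heat kernel for finite times, uniformly up to spatial infinity.
Three lines of earlier work are relevant.

\subsection{Heat calculi on blowup spaces}
Melrose \cite{Mel} described the heat kernel of a $b$-metric on a manifold with
corners. His method was carried over to fibred cusps by Vaillant \cite{Vai} and
to complete edge metrics by Albin \cite{Alb}. Building on \cite{Alb}, Sher
\cite{She} outlined the case of \eqref{model} in which $F$ is a point. The
theorem for general fibres is due to Talebi and Vertman \cite{TV}. It has since
been applied to Schauder estimates \cite{CG} and to analytic torsion \cite{LV}.

The proof in \cite{TV} starts by solving model problems at two boundary faces.
The error is then removed by an asymptotic sum of compositions, followed by a
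Volterra series. Its main ingredient is a composition theorem, obtained from a
blown up triple space and Melrose's pushforward theorem.

\subsection{Heat kernels on Lie groupoids}
Smoothness up to spatial infinity is an instance of transverse smoothness for
heat kernels on Lie groupoids. So \cite{So} proves this for asymptotically
Euclidean boundary groupoids, by estimating derivatives of iterated convolutions.
Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite[\S4]{HLLS} construct a
transversally smooth parametrix by Borel summation of the formal solution, and
use it in place of the true kernel. See \cite{Boh} for a recent account of the
question.

\subsection{Degenerate evolution equations}
Smooth solvability of degenerate parabolic equations goes back to Oleinik
\cite{Ole}; see also Kohn and Nirenberg \cite{KN} and Igari \cite{Iga}. In
foliation theory, Roe \cite{Roe} obtained transverse smoothness by treating the
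leafwise wave equation as a single equation on the ambient compact manifold. The
consequences for leafwise heat flow are discussed in \cite{AK}.

\subsection{Main result and plan of the paper}
We prove the following theorem. The heat space $HM_\phi$ and its faces are
defined in \S\ref{double} and \S\ref{step1}, and Corollary~\ref{main-cor} gives
a more explicit statement.

\begin{theorem}\label{main}
Let $P$ be a $\phi$-operator of Laplace type, for instance the Hodge Laplacian
or the square of the spin Dirac operator of a $\phi$-metric. The kernel of
$e^{-tP}$ lifts to $\rho_{\mathrm{td}}^{-m}$ times a smooth section on $HM_\phi$
that vanishes to infinite order at $\mathrm{lf}$, $\mathrm{rf}$, $\mathrm{ff}$
and $\mathrm{tf}$. In particular the lift is polyhomogeneous, and it is smooth
at $\mathrm{fd}$.
\end{theorem}

This contains \cite[Theorem 1.1 and Corollary 7.2]{TV}. The hypothesis made
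there on the normal operator of $P$ is not required.

The point of our proof is that $P$, acting in the left variable, is to leading
order a sum of squares of smooth vector fields on the \emph{compact} double space
$M^2_\phi$. The heat equation of such an operator need not be smoothing, but
integration by parts shows that it preserves smoothness in all directions. The
error of the Hadamard parametrix is already smooth on $M^2_\phi$, so it can be
solved away directly. It does not have to vanish at spatial infinity. Thus we
solve no model problem there, and we never compose two kernels.

The parametrix is the classical one \cite[Chapter 2]{BGV}, with parameters as in
\cite{HLLS}. The lifting lemma is due to Mazzeo and Melrose \cite{MM}. The
energy estimate is an easy case of those in the theory of degenerate equations,
and our use of it is in the spirit of \cite{Roe}. Our contribution is to apply
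it on $M^2_\phi$ in place of a heat calculus. All three ingredients are proved
below, and no result of \cite{TV} is used.

In \S\ref{prelim} and \S\ref{double} we set up the operators and the double
space. The argument is outlined in \S\ref{outline} and carried out in three
steps in \S\ref{step1}--\S\ref{step3}.

\subsection{Outlook}
Theorem~\ref{cauchy} below does not involve $\phi$-geometry, so it is available
whenever the relevant vector fields lift to a compact double space and are
tangent to its faces. We make no claim for general Lie groupoids, or for
$t\to\infty$.

\section{Preliminaries on $\phi$-metrics and Laplace-type operators}\label{prelim}

Throughout, \emph{smooth} means smooth up to the boundary, and \emph{flat} at a
face means vanishing there to infinite order. Boundary faces of manifolds with
corners are embedded. Coefficient bundles are complexified if necessary.

\subsection{$\phi$-vector fields and $\phi$-metrics}
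Put $b=\dim B$. Near $\partial M$ we use coordinates $(x,y,z)$, where $y$ is
lifted from $B$ and $z$ restricts to coordinates on the fibres. Let $\Vp$ be the
space of smooth vector fields on $\Mb$ which, near $\partial M$, are locally
smooth combinations of
\begin{equation}\label{frame}
x^2\partial_x,\qquad x\partial_{y_i},\qquad \partial_{z_j}.
\end{equation}
It is a Lie algebra, and it is the space of sections of a bundle
${}^\phi TM\to\Mb$ with local frame \eqref{frame}. Over $M$ this bundle is $TM$.

\begin{definition}
A \emph{$\phi$-metric} is a smooth positive definite bundle metric $g$ on
${}^\phi TM$.
\end{definition}

This includes the metrics $g_0+h$, $|h|_{g_0}=O(x)$, of \cite{TV}. Smoothness of
$h$ on ${}^\phi TM$ is implicit there: the Laplacian is taken to have smooth
coefficients in the frame \eqref{frame}, and its symbol is the dual metric.

\subsection{Operators of Laplace type}
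Let $L\to\Mb$ be a smooth Hermitian bundle with a metric connection $\nabla$.
The space $\Diff^k_\phi(M,L)$ is spanned by the operators
$A\nabla_{V_1}\cdots\nabla_{V_j}$ with $j\le k$, $V_i\in\Vp$ and
$A\in C^\infty(\Mb,\End L)$. We say that $P\in\Diff^2_\phi(M,L)$ is of
\emph{Laplace type} if its principal symbol is $|\xi|_g^2\,\Id$ for a
$\phi$-metric $g$.

\begin{example}
Let $(e_j)$ be a local orthonormal frame of ${}^\phi TM$. Since
$[e_j,e_k]$ is a smooth combination of the $e_l$, Koszul's formula shows that
the Levi-Civita coefficients in this frame are smooth on $\Mb$. Hence $d+d^*$ on
$\Lambda^*\,{}^\phi T^*M$ and the spin Dirac operator belong to $\Diff^1_\phi$.
Their squares are of Laplace type.
\end{example}

\begin{definition}
Let $X$ be a compact manifold with corners and $E\to X$ a vector bundle with
connection. An operator on $C^\infty(X,E)$ is \emph{admissible} if it has the form
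\begin{equation}\label{sos}
-\sum_{i=1}^n\nabla_{V_i}^2+\sum_{i=1}^nA_i\nabla_{V_i}+A_0,
\end{equation}
where $A_0,\dots,A_n\in C^\infty(X,\End E)$ and the $V_i$ are smooth real vector
fields tangent to all boundary faces.
\end{definition}

The $V_i$ need not span $TX$ anywhere. A change of connection only changes
$A_0,\dots,A_n$.

\begin{lemma}\label{squares}
Every $P\in\Diff^2_\phi(M,L)$ of Laplace type has the form \eqref{sos} with
$V_i\in\Vp$.
\end{lemma}

\begin{proof}
Take finitely many local orthonormal frames $(e_{\alpha j})_j$ of ${}^\phi TM$
and subordinate real cutoff functions with $\sum\chi_\alpha^2=1$. Let the $V_i$
be the fields $\chi_\alpha e_{\alpha j}$. Then $\sum\xi(V_i)^2=|\xi|_g^2$, so
$P+\sum\nabla_{V_i}^2\in\Diff^1_\phi$. The first order part has the required
form because $V=\sum g(V,V_i)V_i$ for every $V\in\Vp$.
\end{proof}

\section{Geometry of the $\phi$-double space}\label{double}

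\subsection{The lift of $P$}
We recall the double space of \cite{MM}. Write $(p,p')$ for points of $\Mb^2$,
with primed coordinates on the right factor. First blow up
$\partial M\times\partial M$. This produces a face ff, in addition to the two
side faces lf and rf. Then, with $s=x/x'$, blow up
\[
\Phi=\{x'=0,\ s=1,\ y=y'\}.
\]
This produces a face fd. The result is the compact manifold with corners
$M^2_\phi$. Coordinates near the interior of fd are
\begin{equation}\label{coord}
S=\frac{s-1}{x'},\qquad U=\frac{y-y'}{x'},\qquad z,\qquad p'=(x',y',z').
\end{equation}
Let $\pi_L,\pi_R:M^2_\phi\to\Mb$ be the two projections. Kernels are sections of
$E=\pi_L^*L\otimes\pi_R^*L^*$, and we let $\Vp$ and $P$ act on them in the left
variable.

\begin{lemma}\label{lift}
Every $V\in\Vp$ lifts to a smooth vector field on $M^2_\phi$ tangent to all
boundary faces. Consequently, $P$ lifts to an admissible operator on
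$C^\infty(M^2_\phi,E)$.
\end{lemma}

\begin{proof}
A vector field tangent to the boundary faces and to the centre of a blowup lifts
to a smooth vector field tangent to all boundary faces, as one sees in
projective coordinates. This applies to the first blowup, since $V$ is tangent
to $\partial M$. Near $\Phi$ the frame \eqref{frame} then becomes
$x's^2\partial_s$, $x's\,\partial_{y_i}$, $\partial_{z_j}$. These fields are
tangent to $\Phi$, so it applies to the second blowup as well. Now use
Lemma~\ref{squares} and the pullback connection on $E$.
\end{proof}

\subsection{Normal coordinates at the diagonal}
Let $D\cong\Mb$ be the closure in $M^2_\phi$ of the diagonal of $M\times M$. In
the coordinates \eqref{coord} it is $\{S=0,\,U=0,\,z=z'\}$.

\begin{lemma}\label{normal}
For some $\delta>0$, the map $(p',v)\mapsto(\exp_{p'}v,p')$ extends to a
diffeomorphism from $\{(p',v)\in{}^\phi TM:|v|<2\delta\}$ onto an open
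neighbourhood $\mathscr N$ of $D$ which is disjoint from $\mathrm{lf}$,
$\mathrm{rf}$ and $\mathrm{ff}$.
\end{lemma}

\begin{proof}
Remove lf, rf and ff from $M^2_\phi$. In the coordinates \eqref{coord}, $\pi_R$
is the projection to $p'$, and \eqref{frame} lifts to
\[
(1+x'S)^2\partial_S,\qquad(1+x'S)\partial_{U_i},\qquad\partial_{z_j},
\]
where $1+x'S=s>0$. This is a frame for the tangent spaces of the fibres of
$\pi_R$, including those over $x'=0$. So $g$ defines Riemannian metrics on these
fibres, depending smoothly on $p'\in\Mb$. Each fibre meets $D$ in one point,
where its tangent space is ${}^\phi T_{p'}M$. The exponential map at that point
depends smoothly on $p'$, and its differential at $v=0$ is the identity. The
inverse function theorem with parameter $p'$ and compactness of $\Mb$ give the
claim.
\end{proof}

Over $\mathscr N$, parallel transport along the rays $\lambda\mapsto\lambda v$
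identifies $E$ with $\End L_{p'}$. Let $v_1,\dots,v_m$ be the components of $v$
in a local orthonormal frame. Since $P$ differentiates only along the fibres of
$\pi_R$,
\begin{equation}\label{local}
P=-\sum_{j,k}g^{jk}\partial_{v_j}\partial_{v_k}+\sum_jc^j\partial_{v_j}+c^0 .
\end{equation}
All coefficients are smooth in $(p',v)$, and $c^0,\dots,c^m\in\End L_{p'}$ act
by left multiplication. As the $v_j$ are normal coordinates on each fibre, the
Gauss lemma gives
\begin{equation}\label{gauss}
g^{jk}(p',0)=\delta^{jk},\qquad\sum_kg^{jk}v_k=v_j .
\end{equation}

\section{Outline of the argument}\label{outline}

We first specify the heat operator. The density $\dvol_g$ is $x^{-b-2}$ times a
smooth positive density on $\Mb$, so the fields in $\Vp$ have bounded divergence.
By Lemma~\ref{squares} and integration by parts, we have in $L^2(M,L;\dvol_g)$
\[
(P\omega,\omega)=\sum_i\|\nabla_{V_i}\omega\|^2
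+O\Bigl(\|\omega\|\sum_i\|\nabla_{V_i}\omega\|+\|\omega\|^2\Bigr),
\qquad\omega\in C_c^\infty(M,L).
\]
Thus $P$ is sectorial, and its Friedrichs extension defines a strongly continuous
semigroup $e^{-tP}$ \cite[Chapters VI and IX]{Kat}. For the Hodge Laplacian and
for squares of Dirac operators, this extension is the unique self-adjoint one.
We use only that the generator is a closed extension of $-P|_{C_c^\infty}$.
Kernels are taken with respect to $\dvol_g(p')$.

On $(0,\infty)\times\mathscr N$ put
\[
G=(4\pi t)^{-m/2}e^{-|v|^2/4t}.
\]
We will write the heat kernel as $Ga+u$, where $a$ and $u$ are smooth on
$[0,\infty)_t\times M^2_\phi$ and $a$ is supported in $\{|v|\le\delta\}$.
\medskip

\noindent\emph{Step 1.} Such a kernel has the asserted behaviour on the heat
space, provided that $u$ is flat at $t=0$, lf, rf and ff.
\medskip

\noindent\emph{Step 2.} Hadamard's transport equations produce $a$ such that
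$f=(\partial_t+P)(Ga)$ is smooth, and flat at $t=0$.
\medskip

\noindent\emph{Step 3.} An energy estimate on $M^2_\phi$ produces $u$ with
$(\partial_t+P)u=-f$.

\section{Step 1: The Gaussian on the heat blowup space}\label{step1}

With $\tau=\sqrt t$, the heat space of \cite{TV} is the blowup
\[
HM_\phi=\bigl[\,[0,\infty)_\tau\times M^2_\phi\,;\ \{0\}\times D\,\bigr].
\]
The new face is called td, with defining function $\rho_{\mathrm{td}}$. The lift
of $\{\tau=0\}$ is called tf. The faces lf, rf, ff and fd keep their names. In
the notation of \cite{TV}, the class $\mathscr H^{3,0}_\phi(M,L)$ consists of the
kernels which lift to $\rho_{\mathrm{td}}^{-m}$ times a smooth section of $E$ on
$HM_\phi$ that is flat at lf, rf, ff and tf.

\begin{lemma}\label{class}
Let $a,u\in C^\infty([0,\infty)_t\times M^2_\phi,E)$. Suppose that $a$ is
supported in $\{|v|\le\delta\}$ and that $u$ is flat at $t=0$, $\mathrm{lf}$,
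$\mathrm{rf}$ and $\mathrm{ff}$. Then $Ga+u\in\mathscr H^{3,0}_\phi(M,L)$.
\end{lemma}

\begin{proof}
Both $a$ and $u$ lift to smooth sections. The lift of $u$ is flat at every face
other than fd, and that of $a$ vanishes near lf, rf and ff. Over $\mathscr N$,
the functions $\rho_{\mathrm{td}}=(\tau^2+|v|^2)^{1/2}$ and
$\theta=\tau/\rho_{\mathrm{td}}$ define td and tf, and
\[
\rho_{\mathrm{td}}^mG=(4\pi)^{-m/2}\,\theta^{-m}
\exp\Bigl(\frac14-\frac1{4\theta^2}\Bigr).
\]
This is a smooth function of $\theta\in[0,1]$, flat at $\theta=0$.
\end{proof}

\section{Step 2: Construction of the Hadamard parametrix}\label{step2}

We carry out the classical construction on $\mathscr N$, with $p'\in\Mb$ as a
smooth parameter. Put
\[
R=\sum_jv_j\partial_{v_j},\qquad
\Theta=\frac12\Bigl(\sum_jg^{jj}-m-\sum_jv_jc^j\Bigr).
\]
Neither depends on the orthonormal frame. The endomorphism $\Theta$ is smooth and
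vanishes at $v=0$. Using $\partial_{v_j}G=-v_jG/2t$ together with \eqref{local}
and \eqref{gauss}, we find for every section $a$
\begin{equation}\label{conj}
(\partial_t+P)(Ga)=t^{-1}G\,(t\partial_t+R+\Theta+tP)\,a .
\end{equation}
A formal series $\sum_{j\ge0}t^ja_j$ makes the right side vanish if
\[
(R+\Theta)a_0=0,\qquad(R+\Theta+j)a_j=-Pa_{j-1}\quad(j\ge1).
\]
To find $a_0$, solve the linear ordinary differential equation
\[
\partial_\lambda\gamma(\lambda,v)=-\lambda^{-1}\Theta(\lambda v)\,\gamma(\lambda,v),
\qquad\gamma(0,v)=\Id .
\]
Its coefficient is smooth in $(\lambda,p',v)$ for $0\le\lambda\le1$. Hence
$a_0(v)=\gamma(1,v)$ is smooth and invertible. By uniqueness
$a_0(\lambda v)=\gamma(\lambda,v)$, so $a_0(0)=\Id$ and $(R+\Theta)a_0=0$. The
remaining equations have the smooth solutions
\[
a_j(v)=-a_0(v)\int_0^1\lambda^{j-1}\bigl(a_0^{-1}Pa_{j-1}\bigr)(\lambda v)\,d\lambda .
\]

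By Borel's lemma there is a smooth section on $[0,\infty)\times\mathscr N$ with
Taylor series $\sum t^ja_j$ at $t=0$. Multiply it by a cutoff function equal to
$1$ for $|v|\le\delta/2$ and to $0$ for $|v|\ge\delta$, and call the result $a$.

Consider the right side of \eqref{conj} as $t\to0$. On $\{|v|<\delta/2\}$ the
factor $(t\partial_t+R+\Theta+tP)a$ is flat at $t=0$, while each derivative of
$t^{-1}G$ is bounded by a power of $1/t$. On $\{v\ne0\}$ the factor $t^{-1}G$ is
itself smooth and flat at $t=0$. We have proved the following.

\begin{theorem}\label{parametrix}
There is $a\in C^\infty([0,\infty)\times M^2_\phi,E)$, supported in
$\{|v|\le\delta\}$ and equal to $\Id$ on $\{0\}\times D$, such that
$f=(\partial_t+P)(Ga)$ is smooth on $[0,\infty)\times M^2_\phi$ and flat at
$t=0$. Moreover, $f$ vanishes near $\mathrm{lf}$, $\mathrm{rf}$ and
$\mathrm{ff}$.
\end{theorem}

\section{Step 3: Removal of the error by an energy estimate}\label{step3}

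The error $f$ is removed by the following general fact, which we prove in
\S\ref{proof-cauchy}.

\begin{theorem}[Cauchy problem]\label{cauchy}
Let $P$ be an admissible operator on a bundle $E$ over a compact manifold with
corners $X$. For every $f\in C^\infty([0,\infty)\times X,E)$ there is a unique
$u\in C^\infty([0,\infty)\times X,E)$ with
\[
(\partial_t+P)u=f,\qquad u|_{t=0}=0 .
\]
If $f$ is flat at a boundary face of $[0,\infty)\times X$, then $u$ is flat at
that face.
\end{theorem}

We first deduce Theorem~\ref{main} from it.

\begin{corollary}\label{main-cor}
Let $P\in\Diff^2_\phi(M,L)$ be of Laplace type. The kernel of $e^{-tP}$ is
\[
K=(4\pi t)^{-m/2}e^{-|v|^2/4t}\,a+u,
\]
where $a$ is as in Theorem~\ref{parametrix}, and $u$ is smooth on
$[0,\infty)\times M^2_\phi$ and flat at $t=0$, $\mathrm{lf}$, $\mathrm{rf}$ and
$\mathrm{ff}$. In particular, $K\in\mathscr H^{3,0}_\phi(M,L)$.
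\end{corollary}

\begin{proof}
Take $a$ and $f$ from Theorem~\ref{parametrix}. By Lemma~\ref{lift} we may apply
Theorem~\ref{cauchy} on $X=M^2_\phi$ with right side $-f$. The solution $u$ has
the stated properties, and $K=Ga+u$ satisfies $(\partial_t+P)K=0$ for $t>0$.
Lemma~\ref{class} gives $K\in\mathscr H^{3,0}_\phi(M,L)$.

It remains to identify $K$. For $\omega\in C_c^\infty(M,L)$ put
\[
\omega(t)=\int_MK(t,\cdot,p')\,\omega(p')\,\dvol_g(p').
\]
The part of $M^2_\phi$ where $p'\in M$ is just $\Mb\times M$. Hence $\omega(t)$
is smooth on $(0,\infty)\times\Mb$ and flat at $\partial M$. Cutting off at
$x\sim\varepsilon$ approximates any smooth flat section by compactly supported
ones in the graph norm of $P$. So for $t>0$, $\omega(t)$ is a $C^1$ curve in
$L^2$ which lies in the domain of $P$ and satisfies $\omega'(t)=-P\omega(t)$.

In the interior, $|v|$ is the distance from $p$ to $p'$, and $a=\Id$ on
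$\{0\}\times D$. Thus $Ga$ is the usual Gaussian approximate identity. Its
contribution to $\omega(t)$ has support in a fixed compact subset of $M$ and
tends uniformly to $\omega$ as $t\to0$. The contribution of $u$ is $O(tx^k)$ for
every $k$. Therefore $\omega(t)\to\omega$ in $L^2$. Finally,
$t'\mapsto e^{-(t-t')P}\omega(t')$ has derivative zero on $(0,t)$. Its limits at
the two endpoints give $\omega(t)=e^{-tP}\omega$.
\end{proof}

\begin{remark}
The model kernel at fd, which is an input in \cite{TV}, can now be read off. The
interior of fd fibres over $p'\in\partial M$ with fibre $\R^{b+1}\times F$.
Suppose, as in \cite{TV}, that $P$ restricts on this fibre to the sum of a
Euclidean Laplacian in $(S,U)$ and a Laplace-type operator $P_F$ on $F$. The
restriction of $K$ solves the corresponding heat equation and tends to the delta
section at $(0,0,z')$. It is Schwartz in $(S,U)$, being flat at ff. Its Fourier
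transform in $(S,U)$ therefore solves $(\partial_t+|\xi|^2+P_F)\widehat K=0$ on
the closed manifold $F$, with initial value $\delta_{z'}$. Hence
$K|_{\mathrm{fd}}$ is the product of the Euclidean heat kernel and the heat
kernel of $P_F$.
\end{remark}

\subsection{Proof of the theorem on the Cauchy problem}\label{proof-cauchy}

Choose a bundle with connection $(E',\nabla')$ such that $E\oplus E'$ is trivial.
It suffices to treat the direct sum of $P$ and $-\sum(\nabla'_{V_i})^2$, which is
admissible. After passing to the trivial connection, we may thus assume that
\begin{equation}\label{matrix}
P=-\sum_iV_i^2+\sum_iA_iV_i+A_0
\end{equation}
acts on vector-valued functions, with smooth matrix coefficients $A_i$.

\subsubsection*{The energy estimate}
On $X$, let $(\cdot,\cdot)_0$ be the $L^2$ product for a smooth positive density.
On a torus $\T^N$ we also use the Sobolev products
$(u,w)_k=\sum_{|\alpha|\le k}(\partial^\alpha u,\partial^\alpha w)_0$, taken with
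Lebesgue measure. We claim that an admissible operator \eqref{matrix} satisfies
\begin{equation}\label{energy}
\re(Pu,u)_k\ge-C_k\|u\|_k^2\qquad\text{for all smooth }u,
\end{equation}
for $k=0$ on any $X$, and for every $k$ on a torus.

Let $Q=1$ in the first case, and $Q=\partial^\alpha$ with $|\alpha|\le k$ in the
second. We have the identities
\[
QV_i^2=V_i^2Q+2V_i[Q,V_i]+[[Q,V_i],V_i],\qquad
QA_iV_i=V_iQA_i+[QA_i,V_i].
\]
Taking the commutator with a scalar vector field does not raise the order of a
matrix differential operator. Hence
\[
QP=-\sum_iV_i^2Q+\sum_iV_iQ_i+Q_0,
\]
where $Q_0,\dots,Q_n$ have order at most $k$. Since $V_i$ is tangent to the
boundary, we may integrate by parts without boundary terms, with
$V_i^*=-V_i-\operatorname{div}V_i$. Doing so once in each summand and completing
the square, we get
\begin{align*}
\re(QPu,Qu)_0
&\ge\sum_i\Bigl(\|V_iQu\|_0^2-C\|V_iQu\|_0\|u\|_k\Bigr)-C\|u\|_k^2\\
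&\ge-C'\|u\|_k^2 .
\end{align*}
Summing over $\alpha$ proves \eqref{energy}.

\subsubsection*{Uniqueness}
If $f=0$, then \eqref{energy} gives $\partial_t\|u\|_0^2\le2C_0\|u\|_0^2$. Since
$u|_{t=0}=0$, it follows that $u=0$.

\subsubsection*{Existence}
Embed $X$ smoothly in some $\R^N$, and hence in $\T^N$. Extend $f$, the matrices
$A_i$ and the $N$ real components of each $V_i$ smoothly to the torus. This
extends $P$ to an operator of the form \eqref{matrix} on $\T^N$. By the chain
rule $(Pu)|_X=P(u|_X)$, so it is enough to solve the problem on $\T^N$.

Let $\Pi_\ell$ be the projection onto the Fourier modes of frequency at most
$\ell$. It is orthogonal for every product $(\cdot,\cdot)_k$. Let $u_\ell$ solve
the linear ordinary differential equation
\begin{equation}\label{galerkin}
\partial_tu_\ell=\Pi_\ell(f-Pu_\ell),\qquad u_\ell(0)=0,
\end{equation}
in the finite-dimensional range of $\Pi_\ell$. By \eqref{energy},
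\[
\partial_t\|u_\ell\|_k^2=2\re(f-Pu_\ell,u_\ell)_k
\le(2C_k+1)\|u_\ell\|_k^2+\|f\|_k^2 .
\]
For every $k$, Gronwall's inequality bounds $\|u_\ell\|_k$ on bounded time
intervals, independently of $\ell$. By \eqref{galerkin} the same holds for
$\|\partial_tu_\ell\|_k$. The Sobolev embedding and Arzel\`a--Ascoli theorems now
give a subsequence that converges with all spatial derivatives, uniformly on
bounded time intervals. Passing to the limit in each Fourier coefficient of the
integrated form of \eqref{galerkin}, we see that the limit $u$ satisfies
\[
u(t)=\int_0^t(f-Pu)(t')\,dt' .
\]
This identity shows inductively that $u$ is smooth in $t$ as well, and that it
solves the Cauchy problem.

\subsubsection*{Flatness}
If $f$ is flat at $t=0$, then so is $u$, by induction from
$\partial_t^{j+1}u=\partial_t^jf-P\partial_t^ju$.

Suppose instead that $f$ is flat at $[0,\infty)\times H$, where $H$ is a boundary
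face of $X$ with defining function $\rho$. We show by induction on $k$ that
$w_k=\rho^{-k}u$ is smooth. This holds for $k=0$. Since $V_i$ is tangent to $H$,
the function $(V_i\rho)/\rho$ is smooth, and
\[
\rho^{-k}V_i\,\rho^k=V_i+k\,(V_i\rho)/\rho .
\]
So $P_k=\rho^{-k}P\rho^k$ is admissible, with the same vector fields. It
therefore restricts to an admissible operator on the compact manifold with
corners $H$. If $w_k$ is smooth, then
\[
(\partial_t+P_k)w_k=\rho^{-k}f,\qquad w_k|_{t=0}=0,
\]
and $\rho^{-k}f$ vanishes on $H$. Uniqueness, applied on $H$, gives $w_k|_H=0$.
Hence $w_{k+1}=w_k/\rho$ is smooth. Thus $u$ is flat at $H$. This completes the
proof of Theorem~\ref{cauchy}, and with it that of Theorem~\ref{main}. \qed

\end{document}
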